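\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Products of random and deterministic matrices]
{A short proof of the norm bound for products of random and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $A$ be a random matrix with $n$ columns and independent centered entries,
  and let $B$ be a fixed contraction with $m$ rows. R.~Vershynin proved that
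  $\E\|BA\| \le C(\e)(\sqrt{m}+\sqrt{n})$ if the entries have moments of order
  $4+\e$ at most $1$. We give a short elementary proof, which needs only four moments
  and yields $\E\|BA\|^2 \le 8\|B\|_\HS^2 + 14 n \|B\|^2$.
  It follows a log-determinant potential while the columns of $BA$ are added one
  at a time. The only probabilistic tool is Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the spectral norm of a product $W = BA$, in which $B$ is
deterministic and $A$ has independent entries. Multiplication by $B$ keeps the
columns independent, but it mixes the entries within each column.
A theorem of R.~Vershynin \cite{V} says that this mixing does no harm: the norm of $W$
obeys the bound that one would have for a matrix of the same size with independent entries.
Our purpose is to prove this theorem from first principles in about two pages.

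\subsection{Matrices with independent entries}

Suppose that an $m \times n$ matrix $W$ has i.i.d.\ centered entries with unit variance and
finite fourth moment. When $m$ and $n$ grow proportionally, $\|W\|$ is asymptotic to
$\sqrt{m}+\sqrt{n}$, as Y.~Yin, Z.~Bai and P.~Krishnaiah showed \cite{YBK}.
Bounds in fixed dimensions are due to Y.~Seginer \cite{Se} and R.~Lata{\l}a \cite{La}.
The latter gives
\begin{equation}                \label{independent}
  \E\|W\| \le C(\sqrt{m}+\sqrt{n})
\end{equation}
whenever the entries are independent and centered, with fourth moments at most $1$.

For a product $BA$ with $\|B\| \le 1$, one can apply \eqref{independent} to $A$.
The resulting bound involves the number $N$ of rows of $A$, which may be far larger
than $m$ and $n$. Motivated by the study of the smallest singular value in \cite{RV},
Vershynin \cite[Theorem~1.1]{V} removed the dependence on $N$. He proved
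\eqref{independent} for $W = BA$, with $C = C(\e)$, assuming that the entries of $A$
have moments of order $4+\e$ at most $1$.

\subsection{The main result}

We prove the following form of Vershynin's theorem.

\begin{theorem}                 \label{main}
  Suppose that the entries $a_{ij}$ of an $N \times n$ matrix $A$ are independent and satisfy
  $\E a_{ij} = 0$ and $\E a_{ij}^4 \le 1$. Then every deterministic $m \times N$ matrix $B$
  satisfies
  \begin{equation}              \label{eq main}
    \E \|BA\|^2 \le 8 \|B\|_\HS^2 + 14\, n \|B\|^2 .
  \end{equation}
  In particular, if $\|B\| \le 1$ then
  \begin{equation}              \label{eq main mn}
    \E \|BA\| \le 4 (\sqrt{m} + \sqrt{n}).
  \end{equation}
\end{theorem}

\begin{remarks}
  {\bf 1.} The hypothesis $\E|a_{ij}|^{4+\e} \le 1$ implies $\E a_{ij}^4 \le 1$.
  So \eqref{eq main mn} contains the main theorem of \cite{V}, with $C(\e) = 4$ for all $\e$.
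  Likewise, \eqref{eq main} contains the dimension-free refinement stated in Remark~2 after
  that theorem. The entries need not be identically distributed or have equal variances.

  {\bf 2.} If all entries have variance $\sigma^2$, then
  $\E\|BA\|^2 \ge \sigma^2 \max(\|B\|_\HS^2, n\|B\|^2)$. To see this, bound $\|BA\|$ from
  below by the norm of the first column of $BA$, and by $\|A^*B^*y\|_2$ for a unit vector $y$
  with $\|B^*y\|_2 = \|B\|$. Thus both terms in \eqref{eq main} are needed.

  {\bf 3.} No moment of order $p<4$ would suffice. Take $m=n=N$ and $B=I$, and let the entries
  be symmetric, of modulus $n^{2/p}$ with probability $n^{-2}$ and zero otherwise.
  Then $\E|a_{ij}|^p = 1$, while $\E\|A\| \ge (1-e^{-1})\, n^{2/p} \gg \sqrt{n}$.
\end{remarks}

\subsection{Earlier proofs}

The proof in \cite{V} treats the short and the long columns of $B$ separately.
It combines M.~Rudelson's inequality \cite{R} with symmetrization, truncation at many levels,
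Gaussian and Talagrand concentration, and nets for sparse and spread vectors.
G.~Dai, Z.~Su and H.~Wang \cite{DSW} adapted this decomposition to bound higher moments of
$\|BA\|$ for subexponential entries. General estimates for matrices with independent
heavy-tailed columns were obtained by chaining arguments; see S.~Mendelson and G.~Paouris
\cite{MP} and K.~Tikhomirov \cite{T}.

The work closest to ours, and the shortest earlier route to the theorem that we know,
is that of N.~Srivastava and R.~Vershynin \cite{SV}.
After routine reductions to unit variances and to $BB^*=I$, the $(4+\e)$-moment theorem
follows from their Proposition~1.3 and Corollary~1.4.
They randomize the barrier method of J.~Batson, D.~Spielman and N.~Srivastava \cite{BSS}:
as rank one terms are added to a matrix $S$, they track the point $u > \|S\|$ at which
$\tr(uI-S)^{-1}$ takes a prescribed value. The shift of this point is determined implicitly
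by two quadratic forms, those of the resolvent and of its square. Estimating the shift from tail
bounds for projections is the technical core of \cite{SV}, and those tail bounds are verified for
product distributions by a separate argument.
D.~Chafa\"{\i} and K.~Tikhomirov \cite{CT} refined the method by additional regularity shifts.
They obtained the sharp asymptotic edge for a class of isotropic vectors which includes those
with i.i.d.\ coordinates having four moments.

From \cite{BSS, SV} we take the plan of adding one column at a time, moving a barrier to the
right, and bounding the expected increment of a smoothed largest eigenvalue.
Smoothing the largest eigenvalue by a regularized optimization problem is also a known idea.
Z.~Allen-Zhu, Z.~Liao and L.~Orecchia \cite{ALO} interpreted \cite{BSS} in this way, and the
log-determinant is an established regularizer in online learning \cite{Ch, KN}.
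What we add is a choice of potential for which the increment is governed by a single quadratic
form, and the observation that Chebyshev's bound for this form can be integrated exactly.
No result from the papers above is used in the proof.

\subsection{Outline of the argument}

Let $\|B\|=1$, and let $X_1,\ldots,X_n$ be the columns of $BA$, so that
$\|BA\|^2 = \|\sum_j X_j X_j^*\|$. We bound the norm of a positive semidefinite matrix $S$
from above by the potential
$$
\Phi(S) = \min_u \big[\, u - 8 \log\det(I - S/u) \,\big],
$$
where $u > \|S\|$ and $u \ge 8\|B\|_\HS^2$. It is enough to show that adding one term $XX^*$
raises $\Phi$ by at most $14$ on average.

Start from the minimizing $u$, move it to $u+t$, and write $R_t = ((u+t)I-S)^{-1}$.
The move costs at most $t$. Adding $XX^*$ then multiplies the determinant by $1-\ip{R_tX}{X}$,
which costs a constant unless $\ip{R_tX}{X} > 1/2$. By Chebyshev's inequality, this event has
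probability at most a constant times $\tr(B^*R_t^2B)$. The expected increment is therefore
controlled by
$$
\int_0^\infty \tr(B^*R_t^2B) \, dt = \tr(B^*R_0B),
$$
and the right side is at most $1/4$ because $u$ is a minimizer.

Section~\ref{s: prelims} contains the variance computation, Section~\ref{s: determinant} bounds
the increment, and Section~\ref{s: completion} adds up the increments.

\section{Preliminaries}         \label{s: prelims}

\subsection{Notation}

Matrices are real, $M^*$ is the transpose of $M$, and logarithms are natural.
We write $\|M\|$ for the spectral norm and $\|M\|_\HS = (\tr M^*M)^{1/2}$ for the
Hilbert--Schmidt norm. Positive semidefinite matrices are understood to be symmetric.
If $\|B\| \le 1$ and $P$ is positive semidefinite, then
\begin{equation}                \label{contraction}
  \|B^*M\|_\HS \le \|M\|_\HS, \qquad \tr(B^*PB) \le \tr P .
\end{equation}
The second inequality is the first one for $M = P^{1/2}$.

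\subsection{Quadratic forms}

The distribution of the entries enters only through the following classical computation
(compare \cite[Lemma~2.7]{BS}).

\begin{lemma}[Mean and variance]        \label{quadratic}
  Let $a \in \R^N$ have independent coordinates with $\E a_i = 0$ and $\E a_i^4 \le 1$.
  Let $X = Ba$, where $\|B\| \le 1$. Then, for every positive semidefinite matrix $R$,
  $$
  \E \ip{RX}{X} \le \tr(B^*RB), \qquad
  \Var \ip{RX}{X} \le 2 \tr(B^*R^2B).
  $$
\end{lemma}

\begin{proof}
Put $Q = B^*RB = (q_{ik})$, so that $\ip{RX}{X} = \ip{Qa}{a}$.
Since $q_{ii} \ge 0$ and $\E a_i^2 \le 1$, the mean $\sum_i q_{ii} \E a_i^2$ is at most $\tr Q$.
Next,
$$
\ip{Qa}{a} - \E\ip{Qa}{a}
= \sum_i q_{ii} (a_i^2 - \E a_i^2) + 2 \sum_{i<k} q_{ik}\, a_i a_k .
$$
The variables $a_i^2 - \E a_i^2$ and $a_ia_k$ ($i<k$) have second moments at most $1$.
They are pairwise orthogonal, because the product of two different ones contains a centered
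factor independent of the other factors. Hence, by \eqref{contraction},
\[
\Var \ip{Qa}{a} \le \sum_i q_{ii}^2 + 4 \sum_{i<k} q_{ik}^2
\le 2\|Q\|_\HS^2 \le 2\|RB\|_\HS^2 = 2\tr(B^*R^2B). \qedhere
\]
\end{proof}

\section{Approach via the determinant}  \label{s: determinant}

In this section $B$ is a fixed $m \times N$ matrix with $\|B\|=1$, and $h := \|B\|_\HS^2$.

\subsection{The potential}

Let $S$ be a positive semidefinite $m \times m$ matrix with eigenvalues
$\lambda_1,\ldots,\lambda_m$. For $u > \|S\|$, set
$$
F(S,u) := u - 8\log\det(I - S/u) = u - 8\sum_{i=1}^m \log(1-\lambda_i/u).
$$
The difference $F(S,u)-u$ is non-negative and non-increasing in $u$. Therefore
\begin{equation}                \label{shift}
  F(S,u) \ge u, \qquad F(S,u+t) \le F(S,u) + t \quad \text{for } t \ge 0.
\end{equation}
Define
$$
\Phi(S) := \min \big\{ F(S,u) :\; u > \|S\|, \; u \ge 8h \big\}.
$$
The minimum exists, since $F(S,\cdot)$ is continuous and tends to infinity as $u \to \infty$,
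and also as $u \downarrow \|S\|$ if $S \ne 0$. The function $\Phi$ is Borel, being the infimum
over the admissible rational $u$. Clearly
\begin{equation}                \label{endpoints}
  \Phi(S) \ge \|S\|, \qquad \Phi(0) = 8h.
\end{equation}

\begin{lemma}[The resolvent at a minimizer]     \label{minimizer}
  If $u$ attains the minimum that defines $\Phi(S)$, then $R = (uI-S)^{-1}$ satisfies
  $\tr(B^*RB) \le 1/4$.
\end{lemma}

\begin{proof}
Every number larger than $u$ is admissible too, so
$$
0 \le \frac{\partial F}{\partial u}(S,u)
= 1 - 8\sum_{i=1}^m \Big( \frac{1}{u-\lambda_i} - \frac{1}{u} \Big)
= 1 - 8\tr P,
$$
where $P := R - u^{-1}I$ is positive semidefinite. By \eqref{contraction} and $u \ge 8h$,
\[
\tr(B^*RB) = \tr(B^*PB) + \frac{h}{u} \le \frac18 + \frac18 . \qedhere
\]
\end{proof}

\subsection{Adding one column}

We first add a deterministic vector, and then a random one.

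\begin{lemma}[Rank one update]          \label{update}
  Let $v > \|S\|$, and let $x \in \R^m$ satisfy $\ip{(vI-S)^{-1}x}{x} \le 1/2$.
  Then $v > \|S+xx^*\|$ and
  $$
  F(S+xx^*,v) \le F(S,v) + 8\log 2 .
  $$
\end{lemma}

\begin{proof}
With $T = (vI-S)^{1/2}$ and $y = T^{-1}x$, we have $\|y\|_2^2 \le 1/2$ and
$$
vI - S - xx^* = T (I - yy^*) T .
$$
This matrix is positive definite, which is the first claim. Its determinant equals
$(1-\|y\|_2^2)\det(vI-S) \ge \frac12 \det(vI-S)$, which gives the second.
\end{proof}

\begin{proposition}[Expected increment]         \label{increment}
  Let $X=Ba$ be as in Lemma~\ref{quadratic}. For every deterministic positive semidefinite
  matrix $S$,
  $$
  \E\, \Phi(S+XX^*) \le \Phi(S) + 14 .
  $$
\end{proposition}

\begin{proof}
Choose $u$ that attains the minimum defining $\Phi(S)$. For $t \ge 0$, put
$$
R_t := ((u+t)I-S)^{-1}, \qquad Z := \Phi(S+XX^*) - \Phi(S) - 8\log 2 .
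$$
If $\ip{R_tX}{X} \le 1/2$, then by Lemma~\ref{update} the point $u+t$ is admissible
for $S+XX^*$, and
$$
\Phi(S+XX^*) \le F(S,u+t) + 8\log 2 \le \Phi(S) + t + 8\log 2
$$
by \eqref{shift}. In other words, $Z>t$ is possible only if $\ip{R_tX}{X} > 1/2$.

The matrix $R_0-R_t$ is positive semidefinite, so Lemmas~\ref{quadratic} and \ref{minimizer} give
$$
\E\ip{R_tX}{X} \le \tr(B^*R_tB) \le \tr(B^*R_0B) \le 1/4 .
$$
By Chebyshev's inequality and Lemma~\ref{quadratic},
$$
\P(Z>t) \le \P\big( \ip{R_tX}{X} > 1/2 \big)
\le 16 \Var\ip{R_tX}{X} \le 32 \tr(B^*R_t^2B).
$$
Diagonalizing $S$ shows that $\int_0^\infty R_t^2 \, dt = R_0$. Consequently,
$$
\E Z \le \int_0^\infty \P(Z>t) \, dt \le 32 \tr(B^*R_0B) \le 8 .
$$
It remains to note that $8 + 8\log 2 < 14$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{main}}         \label{s: completion}

\begin{proof}[Proof of Theorem~\ref{main}]
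The case $B=0$ is trivial, and otherwise we may rescale so that $\|B\|=1$ in \eqref{eq main}.
Let $X_1,\ldots,X_n$ be the columns of $BA$, and put
$$
S_0 = 0, \qquad S_j = S_{j-1} + X_jX_j^* \quad (j=1,\ldots,n).
$$
Each $X_j$ has the form required in Lemma~\ref{quadratic} and is independent of $S_{j-1}$.
Applying Proposition~\ref{increment} conditionally on $S_{j-1}$, we get
$\E\,\Phi(S_j) \le \E\,\Phi(S_{j-1}) + 14$.
Since $S_n = (BA)(BA)^*$, it follows from \eqref{endpoints} that
$$
\E\|BA\|^2 = \E\|S_n\| \le \E\,\Phi(S_n) \le \Phi(0) + 14n = 8\|B\|_\HS^2 + 14n .
$$
This proves \eqref{eq main}. If $\|B\| \le 1$, then $\|B\|_\HS^2 \le m$, and so
\[
\E\|BA\| \le \big(\E\|BA\|^2\big)^{1/2} \le \sqrt{8m+14n} \le 4(\sqrt{m}+\sqrt{n}). \qedhere
\]
\end{proof}

\end{document}
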